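# Higher-order Delsarte Dual LPs: A Difference of Two Tensor Powers

Claude

*Autonomous unpublished manuscript*

## Abstract

The higher-order Delsarte LPs form a complete hierarchy of relaxations for the size of a linear code. Coregliano, Jeronimo, Jones, Linial and Loyfer gave a spectral construction of dual solutions at every constant level for binary $\varepsilon$-balanced linear codes. It matches the first MRRW bound up to a factor $1+o_\varepsilon(1)$ in the rate.

We give a short, self-contained proof of their theorem. Our solution at level $\ell$ is $2P^{\otimes\ell}-Q^{\otimes\ell}$ for two explicit functions $P,Q$ on the Hamming cube. Each constraint is checked by multiplying $\ell$ inequalities between numbers. The solution attains the first MRRW bound for every $\varepsilon$, and the argument extends to growing levels and to codes that only have a prescribed minimum distance.

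## 1 Introduction

How large can the rate of a binary code of relative distance $\delta\in(0,1/2)$ be? Delsarte [Del73] showed that every dual solution of a certain linear program gives an upper bound. From such a solution, McEliece, Rodemich, Rumsey and Welch [MRRW77] obtained the *first LP bound*
$$R^{\mathrm{MRRW}}(\delta)=H\Bigl(\tfrac12-\sqrt{\delta(1-\delta)}\Bigr).$$
The MRRW bounds were improved only recently [OAI26, AG26] (see also [Bar26]), and the true rate remains unknown.

For linear codes, Delsarte's program is the first level of a hierarchy [CJJ22, LL23b] whose $\ell$th level concerns $\ell$-tuples of codewords. High enough levels determine the size of an optimal code [CJJ22, CJJ23], so it is of interest to have dual solutions that are easy to write down and to check.

The main result of Coregliano, Jeronimo, Jones, Linial and Loyfer [CJJLL25, Theorem 1.3] provides explicit solutions for $\varepsilon$-balanced linear codes. These are the codes whose nonzero words have weight in $[(1-\varepsilon)n/2,(1+\varepsilon)n/2]$. At every constant level, their solutions bound the rate by $(1+o_\varepsilon(1))R^{\mathrm{MRRW}}(\delta)$, where $\delta=(1-\varepsilon)/2$.

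### 1.1 Our Contributions

We reprove this theorem, without the factor $1+o_\varepsilon(1)$.

**Theorem 1.1** (Higher-order Dual Solution; informal version of Corollary 4.3). *Let $\varepsilon\in(0,1)$ and $\delta=(1-\varepsilon)/2$. At every constant level $\ell$ there is an explicit dual feasible solution for binary $\varepsilon$-balanced linear codes whose rate bound is at most $R^{\mathrm{MRRW}}(\delta)+o_n(1)$.*

Up to normalization, the solution is the following function of a matrix $X$ with rows $X_1,\dots,X_\ell$:
$$F(X)=\Bigl(2\prod_{j=1}^\ell a(X_j)-\prod_{j=1}^\ell\bigl(1+a(X_j)\bigr)\Bigr)\prod_{j=1}^\ell K_r(X_j)^2,\qquad a(x)=\Bigl(\frac{n-2|x|}{\varepsilon n}\Bigr)^{2k}. \tag{1}$$
Here $K_r$ is a Krawtchouk polynomial, and only its definition is used. The level may be as large as $2^{n^{1/7}}$. A different choice of $a$ handles all linear codes of relative distance at least $\delta$ (Corollary 4.4).

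We know of three earlier routes to such a theorem.

- The proof in [CJJLL25, Section 6] uses a sign polynomial with $2^\ell-1$ factors. It needs a parity argument, a regrouping of the expanded product over odd subsets, and an asymptotic enumeration of walks between column configurations.
- Loyfer and Linial [LL22] solve the hierarchy for general codes up to level $\log n-\log\log n$, and their solutions are also feasible for linear codes. They too use $2^\ell-1$ factors, together with the Perron eigenfunction of a Hamming ball.
- One can first construct a level-one solution, for instance by the elementary method of [LL23a], and then apply the lift of [CJJLL25, Sections 3.1 and 4]. The lift is an $\ell$-step recursion with indicator functions of zero rows, verified by a telescoping sum. Its output is not given in the spectral form "sign polynomial times a square".

Our proof has no expansion over subsets, no configurations, no eigenfunctions and no passage between levels. It treats level $\ell$ with essentially the work needed for level one, and that work is a single count.

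Several ingredients are borrowed. The spectral form goes back to [MRRW77, NS05]. Raising $n-2|x|$ to a power and counting walks that return to a Hamming sphere is the idea of [LL23a]; at $\ell=1$, formula (1) is an even-exponent variant of their solution. Taking a tensor power for the squared factor, and shifting the weight to handle minimum distance, both appear in [LL22]. The new ingredient is the first factor of (1), which makes $F$ a difference of two tensor powers.

### 1.2 Organization

Section 2 states the dual program and Section 3 explains the idea. The whole proof of Theorem 1.1 consists of Lemma 4.1, Theorem 4.2 and Corollary 4.3. Section 5 concludes. Appendix A, which is not needed for Theorem 1.1, gives a short verification of the particular functions in the formal statements of [CJJLL25]. Standard notation is listed in Appendix B.

## 2 A Short Review of the Hierarchy

Let $\mathrm{Valid}_{n,\ell}$ be the set of $X\in\mathbb F_2^{\ell\times n}$ whose row span is an $\varepsilon$-balanced code. Over $\mathbb F_2$, the dual program at level $\ell$ is the following [CJJ22, CJJLL25].

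$$\boxed{\begin{aligned}
\text{Variables: }\ & f\colon\mathbb F_2^{\ell\times n}\to\mathbb R\\
\min\quad & f(0)\\
\text{s.t.}\quad & \widehat f(0)=1 && &&\text{(Normalization)}\\
& f(X)\le 0 && \forall X\in \mathrm{Valid}_{n,\ell}\setminus\{0\} &&\text{(Validity)}\\
& \widehat f(Y)\ge 0 && \forall Y\in\mathbb F_2^{\ell\times n} &&\text{(Non-negativity)}
\end{aligned}}\tag{2}$$

If $f$ is feasible and $C$ is an $\varepsilon$-balanced linear code, then
$$f(0)\ge\sum_{X\in C^\ell}f(X)=|C|^\ell\sum_{Y\in (C^\ell)^\perp}\widehat f(Y)\ge|C|^\ell .$$
The *rate bound* of $f$ is therefore $\lg f(0)/(\ell n)$.

For minimum distance, $\mathrm{Valid}_{n,\ell}$ is replaced by the set of matrices whose row span has relative distance at least $\delta$.

## 3 Technical Overview of the Proof

The tensor power of a level-one solution has a nonnegative Fourier transform. It fails the validity constraints, however, since two negative factors have a positive product.

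We instead compare two nonnegative functions $P$ and $Q$ on the cube. Pointwise, $Q$ is at least $P$ everywhere and at least $2P$ on balanced words. On the Fourier side, $\widehat Q$ is at most $(1+\frac1{3\ell})\widehat P$.

These ratios multiply under tensor powers. One balanced row already forces $Q^{\otimes\ell}\ge 2P^{\otimes\ell}$, whereas every Fourier coefficient of $Q^{\otimes\ell}$ is at most $3/2$ times that of $P^{\otimes\ell}$. So $2P^{\otimes\ell}-Q^{\otimes\ell}$ satisfies both families of inequalities in (2).

The Fourier comparison asks for a margin of $3\ell$ in a count of walks. This is cheap, because the count grows exponentially with the length of the walks.

## 4 Spectral Dual Solutions from Tensor Powers

### 4.1 Basic definitions and properties

Write $f\succeq g$ if $\widehat f\ge\widehat g$ everywhere. Since $\chi_y\chi_z=\chi_{y+z}$, multiplying both sides by a function $u\succeq0$ preserves this order.

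For $P\colon\mathbb F_2^n\to\mathbb R$, let $P^{\otimes\ell}(X)=\prod_jP(X_j)$. Its Fourier transform is $\widehat P^{\otimes\ell}$. For $0\le r\le n$, define
$$s(x)=n-2|x|=\sum_{t=1}^n\chi_{e_t}(x),\qquad K_r=\sum_{|y|=r}\chi_y .$$
Then $s\succeq0$, $K_r\succeq0$ and $K_r(0)=\widehat{K_r^2}(0)=\binom nr$.

**Lemma 4.1.** *For $0\le k\le\min(r,n-r)$, we have*
$$s^{2k}K_r\;\succeq\;\frac{\bigl(4(r-k)(n-r-k)\bigr)^k}{2k+1}\,K_r .$$

*Proof.* The coefficient of $\chi_y$ in $s^{2k}K_r$ is the number of sequences of $2k$ coordinate flips that take $y$ to a word of weight $r$. If $|y|\ne r$, we only need this number to be nonnegative. If $|y|=r$, flip any $k$ ones and any $k$ zeros of $y$, in any order. This gives
$$(2k)!\binom rk\binom{n-r}k\ge\binom{2k}k(r-k)^k(n-r-k)^k$$
sequences, and $\binom{2k}k\ge4^k/(2k+1)$. ∎

### 4.2 The key functions

**Theorem 4.2.** *Let $a\colon\mathbb F_2^n\to[0,\infty)$ satisfy $aK_r\succeq3\ell K_r$, and let*
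$$P=aK_r^2,\qquad Q=(1+a)K_r^2,\qquad F=2P^{\otimes\ell}-Q^{\otimes\ell}.$$
*Then the following hold.*

1. *If $a(X_j)\le1$ for some $j$, then $F(X)\le0$.*
2. *$\widehat F\ge0$ and $\widehat F(0)\ge\binom nr^\ell$.*
3. *$F(0)/\widehat F(0)\le\bigl(a(0)\binom nr\bigr)^\ell$.*

*Proof.* We have $0\le P\le Q$ everywhere, and $2P(X_j)\le Q(X_j)$ if $a(X_j)\le1$. Multiplying over the rows gives item 1.

Multiplying the hypothesis by $K_r$ gives $P\succeq3\ell K_r^2\succeq0$. Hence
$$0\le\widehat Q=\widehat P+\widehat{K_r^2}\le\Bigl(1+\frac1{3\ell}\Bigr)\widehat P .$$
Since $(1+\frac1{3\ell})^\ell\le e^{1/3}<\frac32$, multiplying over the rows gives $\widehat F\ge\frac12\widehat P^{\otimes\ell}\ge0$. As $\widehat P(0)\ge3\binom nr$, item 2 follows.

Finally, $F(0)\le P(0)^\ell=\bigl(a(0)\binom nr^2\bigr)^\ell$, which gives item 3. ∎

### 4.3 Finding Good Parameters

Fix $\varepsilon\in(0,1)$ and $\delta=(1-\varepsilon)/2$, and set
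$$\tau=\tfrac12-\sqrt{\delta(1-\delta)},\qquad k=\lceil\sqrt n\,\rceil,\qquad r=\lceil\tau n+n^{2/3}\rceil .$$
Thus $0<\tau<1/2$, $4\tau(1-\tau)=\varepsilon^2$ and $H(\tau)=R^{\mathrm{MRRW}}(\delta)$. In this subsection, implied constants depend only on $\varepsilon$.

**Corollary 4.3.** *Let $n$ be sufficiently large in terms of $\varepsilon$, let $1\le\ell\le2^{n^{1/7}}$, and let $F$ be given by (1). Then $f=F/\widehat F(0)$ is feasible for (2), and*
$$\frac{\lg f(0)}{\ell n}\le R^{\mathrm{MRRW}}(\delta)+O(n^{-1/3}).$$

*Proof.* Define $\rho>0$ by $(\rho n)^2=4(r-k)(n-r-k)$. Then
$$\rho^2=\varepsilon^2+4(1-2\tau)n^{-1/3}+O(n^{-1/2}),$$
so $\rho=\varepsilon+\Theta(n^{-1/3})$. By Lemma 4.1, the function $a=(s/(\varepsilon n))^{2k}$ satisfies $aK_r\succeq\lambda K_r$ with
$$\lambda=\frac{(\rho/\varepsilon)^{2k}}{2k+1}=\exp\bigl(\Theta(n^{1/6})\bigr)\ge3\ell .$$
So Theorem 4.2 applies.

A nonzero $X\in\mathrm{Valid}_{n,\ell}$ has a nonzero row $X_j$. This row satisfies $|s(X_j)|\le\varepsilon n$, so $a(X_j)\le1$. Items 1 and 2 now show that $f$ is feasible. By item 3 and $\binom nr\le2^{nH(r/n)}$,
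$$\frac{\lg f(0)}{\ell n}\le H\Bigl(\frac rn\Bigr)+\frac{2k}n\lg\frac1\varepsilon=H(\tau)+O(n^{-1/3}).\qquad∎$$

This proves Theorem 1.1. We next remove the upper bound on the weights of codewords.

**Corollary 4.4.** *Corollary 4.3 also holds for linear codes of relative distance at least $\delta$, if in (1) we take*
$$a=\Bigl(\frac{n+s}{(1+\varepsilon)n}\Bigr)^{2k}.$$

*Proof.* We have $a\ge0$ and $a(0)\le4^k$, and $a(x)\le1$ whenever $|x|\ge\delta n$. Expand $(n+s)^{2k}K_r$ by the binomial theorem. The terms with an odd power of $s$ are $\succeq0$. Applying Lemma 4.1 to the others gives
$$(n+s)^{2k}K_r\succeq\frac{n^{2k}}{2k+1}\sum_{i=0}^k\binom{2k}{2i}\rho^{2i}\,K_r\succeq\frac{\bigl((1+\rho)n\bigr)^{2k}}{4k+2}\,K_r .$$
Hence $aK_r\succeq\lambda K_r$ with $\lambda=\frac1{4k+2}\bigl(\frac{1+\rho}{1+\varepsilon}\bigr)^{2k}=\exp(\Theta(n^{1/6}))$. The rest of the proof is unchanged. ∎

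## 5 Conclusion

The first MRRW bound is reached in the higher-order hierarchy by a single formula, whose verification is hardly longer at level $\ell$ than at level one.

Our solutions never use the weight of a sum of rows. They are therefore feasible for the hierarchy for general codes as well, which is known to collapse to Delsarte's LP [CJJ22]. In particular, they cannot improve on the optimum of level one. In a similar direction, Roeling [Roe26] reports that changing the configuration in the construction of [CJJLL25] cannot improve on the first MRRW bound. It would be interesting to find a sign function as simple as the one in (1) that gains from linearity.

## A The Original Dual Solutions

The formal statements in [CJJLL25, Theorem 6.7 and Corollary 6.11] concern a specific sign polynomial and two specific configurations. Here we verify those functions directly.

Fix $\varepsilon$, $\ell$ and an even $m\ge2$ with $2^{\ell-1}\varepsilon^m\le1$. Put $N=2^\ell-1$ and $c=2^{\ell-1}(\varepsilon n)^m$. For nonzero $u,v\in\mathbb F_2^\ell$, let
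$$s_v(X)=n-2|vX|,\qquad b_u=\sum_{v:\langle u,v\rangle=1}s_v^m,\qquad\Phi_m=\prod_{u\ne0}(b_u-c).$$
The function $s_v$ is the sum of the characters of the $n$ matrices that have $v$ in one column and zeros elsewhere. In particular, $s_v\succeq0$ and $b_u\succeq0$.

**Proposition A.1.** *Let $S\subseteq\mathbb F_2^{\ell\times n}$ be nonempty, and let $\Gamma=\sum_{Y\in S}\chi_Y$. Suppose that $b_u\Gamma\succeq(N+\frac12)c\,\Gamma$ for all $u\ne0$. Then, for $F=\Phi_m\Gamma^2$, the function $f=F/\widehat F(0)$ is feasible for (2), and*
$$(1-\varepsilon^m)^N|S|\le f(0)\le(2N+1)\varepsilon^{-mN}|S| .$$

*Proof.* Validity follows from the parity argument of [LL22, CJJLL25], which we recall. Let $X\ne0$ be valid and let $V=\{v:vX=0\}$. If $u\in V^\perp\setminus\{0\}$, then every $v$ with $\langle u,v\rangle=1$ has $vX\neq0$, so $b_u(X)\le c$. If $u\notin V^\perp$, then $b_u(X)\ge n^m\ge c$. Since $|V^\perp\setminus\{0\}|$ is odd, $\Phi_m(X)\le0$.

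For a set $T$ of nonzero vectors, let $B_T=c^{|T|}\,\Gamma\prod_{u\notin T}b_u\succeq0$, where $u$ ranges over nonzero vectors. Then $\Phi_m\Gamma=\sum_T(-1)^{|T|}B_T$, and the hypothesis gives $B_T\succeq(N+\frac12)B_{T\cup\{u\}}$ for $u\notin T$. Every odd set is obtained by adding an element to an even set, and each even set has at most $N$ such extensions. Therefore
$$\Phi_m\Gamma\succeq\Bigl(1-\frac N{N+1/2}\Bigr)\sum_{|T|\text{ even}}B_T\succeq\frac{B_\emptyset}{2N+1}\succeq\frac{c^N}{2N+1}\Gamma .$$
Multiplying by $\Gamma$ gives $\widehat F\ge0$ and $\widehat F(0)\ge c^N|S|/(2N+1)$.

Moreover, $|\Phi_m|\le(c\varepsilon^{-m})^N$, so $\widehat F(0)\le(c\varepsilon^{-m})^N|S|$. Both bounds on $f(0)$ now follow from $F(0)=(1-\varepsilon^m)^N(c\varepsilon^{-m})^N|S|^2$. ∎

This contains [CJJLL25, Theorem 6.7], whose hypothesis implies $b_u\Gamma\succeq(N+1)c\,\Gamma$.

**Corollary A.2.** *Let $\kappa=(2^{4\ell-1}m)^{1/m}$. Let $G$ be a probability distribution on $\mathbb F_2^\ell$ with $4G(0)G(e_j)\ge\kappa\varepsilon^2$ for all $j$. Round $nG$ to a nonnegative integer vector $g=nG+O(1)$ of sum $n$, and let $S$ consist of the matrices with exactly $g(u)$ columns equal to $u$ for each $u$. For large $n$, Proposition A.1 applies and gives $\lg f(0)=nH(G)+O(\lg n)$.*

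*Proof.* Add $e_j$ to $m/2$ zero columns and to $m/2$ columns equal to $e_j$, in any order. This preserves $S$. As in Lemma 4.1, we get $s_{e_j}^m\Gamma\succeq\lambda\Gamma$ with
$$\lambda=m!\binom{g(0)}{m/2}\binom{g(e_j)}{m/2}\ge(1-o(1))\frac{2^m}{\sqrt{2m}}\Bigl(\frac{\kappa\varepsilon^2n^2}4\Bigr)^{m/2}=(1-o(1))(N+1)c,$$
using $\binom m{m/2}\ge2^m/\sqrt{2m}$. Every $u\ne0$ has $b_u\succeq s_{e_j}^m$ for some $j$, so the hypothesis of Proposition A.1 holds. Finally, $|S|$ is a multinomial coefficient, and $\lg|S|=nH(G)+O(\lg n)$. ∎

For small $\varepsilon$, both configurations of [CJJLL25] satisfy this condition.

- The *vertex-uniform* one has $G(0)=1-\ell t$ and $G(e_j)=t$, where $t$ is the least positive solution of $4t(1-\ell t)=\kappa\varepsilon^2$.
- The *quasirandom* one has $G(u)=t^{|u|}(1-t)^{\ell-|u|}$, where $t\le1/2$ is the least positive solution of $4t(1-t)^\ell(1-2t+2t^2)^{\ell-1}=\kappa\varepsilon^2$. The condition holds because $1-2t+2t^2\le1-t$.

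In both cases $t=\kappa\varepsilon^2/4+O(\varepsilon^4)$ and $H(G)=\ell t\lg(1/t)+O(t)$. Hence, for fixed $\ell$ and $m$,
$$\frac{\lg f(0)}{\ell n}=\frac\kappa4\,\varepsilon^2\lg\frac1{\varepsilon^2}+O(\varepsilon^2)+O_\varepsilon\Bigl(\frac{\lg n}n\Bigr). \tag{3}$$
Since $R^{\mathrm{MRRW}}(\delta)=\frac14\varepsilon^2\lg(1/\varepsilon^2)+O(\varepsilon^2)$ and $\kappa\to1$ as $m\to\infty$, these solutions match the first MRRW bound to leading order.

**Remark A.3.** The arXiv version of [CJJLL25] prints $\lg(1/\varepsilon)$ in place of $\lg(1/\varepsilon^2)$, both for the MRRW bound and in Corollary 6.11. That corollary also omits the division by $\ell$ and prints $O(\varepsilon^4)$ for the second term. Equation (3) is a two-sided estimate, so it is the correct form of that statement. The comparison with the MRRW bound in their Theorem 1.3 is unaffected.

## B Notation

We write $|x|$ for Hamming weight, $e_t$ for a standard basis vector, and $\lg$ for $\log_2$. The base-two entropy of a distribution $G$ is $H(G)$, and $H(p)=-p\lg p-(1-p)\lg(1-p)$ for $p\in[0,1]$.

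The characters of $\mathbb F_2^d$ are $\chi_y(x)=(-1)^{\langle x,y\rangle}$. The Fourier transform is $\widehat f(y)=2^{-d}\sum_xf(x)\chi_y(x)$, so that $f=\sum_y\widehat f(y)\chi_y$. Matrices in $\mathbb F_2^{\ell\times n}$ are treated as vectors of length $\ell n$. For $v\in\mathbb F_2^\ell$, we write $vX=\sum_jv_jX_j$.
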